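\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\nbar}{\overline{\mathfrak{n}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\DSBO}{DSBO}
\DeclareMathOperator{\rest}{rest}
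\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Span}{span}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Differential symmetry breaking at arbitrary parameters]{Differential symmetry breaking operators for $(\GL_{n+1}(\R),\GL_n(\R))$ at arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We determine the dimension of the space of differential symmetry breaking operators between minimal principal series of $\GL_{n+1}(\R)$ and $\GL_n(\R)$, for every $n$ and all induction parameters. This was previously known for generic parameters and for $n\leq 2$. For each of the $n+1$ possible supports, the space is dual to the Chow group of an explicit affine variety of complexes. We deduce a non-vanishing criterion, and we show that multiplicity one is equivalent both to the smoothness of this variety and to the non-vanishing of a renormalized source operator. The largest multiplicity for the $k$-th support is exactly $\binom nk$.
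\end{abstract}
\maketitle
{\noindent\small\textit{Keywords and phrases:} Branching problems, Symmetry breaking, Principal series representations, Verma modules, Chow groups.}
\vspace{1em}

\section{Introduction}

Let $\pi$ be a representation of a real reductive group $G$ and $\tau$ a representation of a subgroup $H$. Following T.~Kobayashi \cite{Kob15}, an $H$-intertwining map $\pi\to\tau$ is called a \emph{symmetry breaking operator}. When both representations are realized on sections of homogeneous bundles, one can ask for those operators which are differential. T.~Kobayashi and M.~Pevzner \cite{KP16a} identified them with homomorphisms between generalized Verma modules and developed the F-method to compute them. Already for the Rankin--Cohen brackets they found that the dimension can jump to two at special parameters \cite{KP16b}.

This article concerns the minimal principal series of $(G,H)=(\GL_{n+1}(\R),\GL_n(\R))$. Building on \cite{DF24}, J.~Ditlevsen and Q.~Labriet \cite{DL25} constructed a family of differential symmetry breaking operators by the source operator method. They proved that there are no others when the parameter $\lambda$ of $G$ is \emph{generic}, meaning that $\lambda_i-\lambda_j\notin\Z$ for $i\neq j$. The representations involved are then irreducible, and the upper bound comes from the multiplicity one theorem of Sun--Zhu \cite{SZ12}. For $n=2$ they treated all parameters by solving a recurrence, and found cases of multiplicity two. J.~Ditlevsen, T.~Kubo and V.~P\'erez-Vald\'es \cite{DKP26} have since revisited $n=2$ with the F-method. They divide the classification into three problems: to decide when the space of operators is non-zero, to find its dimension, and to give generators. To our knowledge, none of these had been solved for arbitrary parameters when $n\geq3$.

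We solve the first two problems for all $n$ and all parameters, and the third whenever the dimension is one.

\subsection{Results}
Let $P_G$ and $P_H$ be the groups of upper triangular matrices, and let
\[
\pi_{\xi,\lambda}=\Ind_{P_G}^G(\xi\otimes e^\lambda\otimes1),\qquad \tau_{\eta,\nu}=\Ind_{P_H}^H(\eta\otimes e^\nu\otimes1)
\]
be the smooth normalized principal series, where $(\xi,\lambda)\in(\Z/2\Z)^{n+1}\times\C^{n+1}$ and $(\eta,\nu)\in(\Z/2\Z)^n\times\C^n$. The group $P_H$ has $n+1$ fixed points $x_0P_G,\dots,x_nP_G$ on $G/P_G$. As in \cite{DL25}, $\DSBO_k(\pi_{\xi,\lambda},\tau_{\eta,\nu})$ is the space of differential symmetry breaking operators whose kernel is supported at $x_kP_G$.

Fix $k$ and put $I=\{1,\dots,k\}$ and $J=\{k+1,\dots,n\}$. We use the coordinates
\[
\mu=-\nu,\qquad a_i=-\lambda_i-\tfrac12\quad(i\in I),\qquad c=-\lambda_{k+1}+\tfrac12,\qquad b_j=-\lambda_{j+1}+\tfrac12\quad(j\in J).
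\]
Let $\gamma=(a,b)\in\C^n$, and define $\alpha\in\C^n$ by $\alpha_i=a_i-\mu_i$ and $\alpha_j=\mu_j-b_j$. We call the parameters \emph{admissible} if
\[
\alpha\in\Z^n\qquad\text{and}\qquad \eta=(\xi_1,\dots,\xi_k,\xi_{k+2},\dots,\xi_{n+1})+[\alpha].
\]
For $s,t\in\C$ we write $s\preceq t$ if $t-s\in\N$, and $s\prec t$ if in addition $s\neq t$. We call the parameters \emph{ordered} if $\gamma_m\prec\gamma_l$ never holds for indices $l<m$ that are both in $I$ or both in $J$. Any parameters become ordered after finitely many applications of the following move.
\begin{equation}\label{eq:move}
\parbox{0.85\textwidth}{If $m\neq k$ and $\Re\gamma_m>\Re\gamma_{m+1}$, exchange $\gamma_m$ and $\gamma_{m+1}$. At the same time exchange $\mu_m$ and $\mu_{m+1}$, unless $\mu_m\prec\mu_{m+1}$.}
\end{equation}

For $\alpha\in\N^n$ let $Z$ be the variety of pairs of complex matrices
\[
u=(u_{mi})_{1\leq m\leq n,\ i\in I},\qquad v=(v_{jm})_{j\in J\cup\{0\},\ 1\leq m\leq n},\qquad vu=0,
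\]
in which $u_{ii}=1$ for $i\in I$, $v_{jj}=1$ for $j\in J$, and all other entries vanish except possibly
\begin{equation}\label{eq:free}
u_{mi}\ \text{ with }\mu_i\prec\mu_m\preceq a_i,\qquad v_{jm}\ \text{ with }b_j\preceq\mu_m\prec\mu_j,\qquad v_{0m}\ \text{ with }c\preceq\mu_m.
\end{equation}
For $\alpha\notin\N^n$ put $Z=\emptyset$. Let $\CH(Z)$ be the total Chow group of $Z$ with complex coefficients.

\begin{theoremIntro}\label{thm:A}
The space $\DSBO_k(\pi_{\xi,\lambda},\tau_{\eta,\nu})$ is zero unless the parameters are admissible. For admissible parameters its dimension depends only on $(\gamma,c,\mu)$ and is unchanged by the move \eqref{eq:move}. For admissible ordered parameters,
\[
\DSBO_k(\pi_{\xi,\lambda},\tau_{\eta,\nu})\simeq\CH(Z)^*.
\]
In particular, the space is then non-zero if and only if $\alpha\in\N^n$.
\end{theoremIntro}

For generic $\lambda$ and $\alpha\in\N^n$ the variety $Z$ is a point, and we recover the dimension in \cite[Theorem A]{DL25}. In general $Z$ depends only on the relative position of the numbers $a_i,b_j,c,\mu_m$ under $\preceq$. This is a stability property of the kind studied by Kobayashi \cite{Kob26} for orthogonal groups.

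\subsection*{The largest multiplicity}
The multiplicity two found for $n=2$ is the first case of a binomial pattern.

\begin{theoremIntro}\label{thm:B}
For all parameters,
\[
\dim\DSBO_k(\pi_{\xi,\lambda},\tau_{\eta,\nu})\leq\binom nk.
\]
Equality holds simultaneously for $k=0,\dots,n$ when $(\xi,\lambda)=(0,-\rho_G)$, $\nu=\rho_H$ and $\eta_1=\dots=\eta_n=[n+1]$. For these parameters $\dim\Hom_H(\pi_{\xi,\lambda},\tau_{\eta,\nu})\geq2^n$.
\end{theoremIntro}

The extremal operators map functions on $G/P_G$ to forms of top degree on $H/P_H$.

\subsection*{The source operators}
For $\alpha\in\N^n$ the operator $\rest_k\circ\calL_{\alpha,k}$ of \cite{DL25} depends polynomially on $\lambda$ and is non-zero for generic $\lambda$. Let $D_\alpha(\lambda)$ be its quotient by the greatest common divisor of its coefficients.

\begin{theoremIntro}\label{thm:C}
For admissible ordered parameters with $\alpha\in\N^n$ the following are equivalent.
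\begin{enumerate}
\item $\dim\DSBO_k(\pi_{\xi,\lambda},\tau_{\eta,\nu})=1$.
\item The equations $vu=0$ in the variables \eqref{eq:free} define a smooth scheme.
\item $D_\alpha(\lambda)\neq0$.
\end{enumerate}
When they hold, $D_\alpha(\lambda)$ is a basis.
\end{theoremIntro}

Bases for unordered parameters of multiplicity one follow from the explicit isomorphisms of Lemma~\ref{lem:move}. Two things are not achieved here. We have no closed combinatorial expression for $\dim\CH(Z)$ in general, and we give no closed formula for a basis when this dimension exceeds one; see Remark~\ref{rem:open}.

\subsection*{Method of proof}
We deform the parameters and compute the image of the restricted Verma module under Soergel's functor \cite{Soe90,Soe08}. The result is dual to the equivariant Chow group of a family of vector spaces over a union of Schubert varieties. This union is defined by inclusions, in the sense of Gasharov--Reiner \cite{GR02}. An embedding into a tilting module then shows that taking singular vectors corresponds to restricting cycles to an affine chart. The shift operator of Lemma~\ref{lem:shift} is modelled on the source operators of \cite{DF24}. The proof of Theorem~\ref{thm:C} follows the idea of Kumar's smoothness criterion \cite{Kum96}.

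\subsection*{Notations}
$\N=\{0,1,2,\dots\}$, and $[\,\cdot\,]$ is reduction modulo $2$. The $E_{rs}$ are matrix units, and $e_m$, $e_m^*$ are the standard basis vectors and their duals. Lie algebras and varieties are complex.

\section{Preliminaries}

\subsection{Differential operators and Verma modules}
The space $\pi_{\xi,\lambda}$ consists of the smooth functions with $f(gman)=\xi(m)^{-1}a^{-\lambda-\rho_G}f(g)$. The permutation matrix $x_k$ is such that $x_k^{-1}Hx_k$ occupies all rows and columns except the $(k+1)$-st. We therefore label the rows and columns of $\frakg=\mathfrak{gl}_{n+1}$ by the ordered set
\[
1,\dots,k,\ 0,\ k+1,\dots,n,
\]
and let $\frakh$ be spanned by the $E_{lm}$ with $l,m\neq0$. Let $\nbar_G$ and $\nbar_H$ be the strictly lower triangular subalgebras.

Let $M$ be the Verma module of $\frakg$ with highest weight $-\lambda-\rho_G$ and highest weight vector $\one$. Let $\Delta(\sigma)$ and $L(\sigma)$ be the Verma module and the simple module of $\frakh$ with highest weight $\sigma-\rho_H$. For an $\frakh$-module $N$ we write $N_\sigma$ for the weight space of weight $\sigma-\rho_H$, and $\Sing_\sigma N=\Hom_\frakh(\Delta(\sigma),N)\subset N_\sigma$.

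Put $p_i=E_{0i}$, $q_j=E_{j0}$ and
\[
\calC=\{\sigma\in\C^n\mid \sigma_i\preceq a_i\ (i\in I),\ \ b_j\preceq\sigma_j\ (j\in J)\}.
\]
By the Poincar\'e--Birkhoff--Witt theorem, $M$ is a free $U(\nbar_H)$-module with basis
\begin{equation}\label{eq:basis}
z_\sigma=\prod_{i\in I}p_i^{a_i-\sigma_i}\prod_{j\in J}q_j^{\sigma_j-b_j}\,\one\in M_\sigma\qquad(\sigma\in\calC).
\end{equation}

\begin{lemma}\label{lem:duality}
The space $\DSBO_k(\pi_{\xi,\lambda},\tau_{\eta,\nu})$ is isomorphic to $\Sing_\mu M$ for admissible parameters, and is zero otherwise.
\end{lemma}
\begin{proof}
This is the duality theorem \cite[Theorem 2.9]{KP16a}. An operator supported at $x_kP_G$ sends $f$ to $h\mapsto(dr(z)f)(hx_k)$ for a unique $z\in M$, where $r$ is the right regular action. Equivariance under the identity component of $P_H$ means that $z\in\Sing_\mu M$, which forces $\alpha\in\Z^n$ if $z\neq0$. Equivariance under the diagonal sign matrices is the condition on $\eta$.
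\end{proof}

From now on $\mu\in\gamma+\Z^n$.

\subsection{Ordering the parameters}
Let $s$ be the transposition $(m\;m+1)$, where $1\leq m<n$ and $m\neq k$. Put $t=\gamma_m-\gamma_{m+1}$, and let $M^s$ be the Verma module with parameters $(s\gamma,c)$.

\begin{lemma}\label{lem:move}
Let $\sigma\in\gamma+\Z^n$.
\begin{enumerate}
\item If $t\notin\Z$, then $\Sing_\sigma M\simeq\Sing_{s\sigma}M^s$ and $\Hom_\frakh(M,L(\sigma))\simeq\Hom_\frakh(M^s,L(s\sigma))$.
\item If $t$ is a positive integer, then $\Sing_\sigma M\simeq\Sing_{\sigma'}M^s$, where $\sigma'\in\{\sigma,s\sigma\}$ satisfies $\sigma'_m\preceq\sigma'_{m+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors $e=E_{m,m+1}$ and $f=E_{m+1,m}$ belong to a root which is simple for both $\frakg$ and $\frakh$. We use the localization $N_f$ of a module $N$ at $f$, and its twists $f^tN_f$ by complex powers \cite[Section 4]{Mat00}. If $z\in\Sing_\sigma N$ and $r=\sigma_m-\sigma_{m+1}$, then
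\begin{equation}\label{eq:sl2}
ef^{x}z=x(r-x)f^{x-1}z\qquad(x\in\C).
\end{equation}
The other simple root vectors commute with $f$, so $f^rz$ is singular with parameter $s\sigma$. The same holds for $\frakg$.

(1) Consider the weight modules on which $e$ is locally nilpotent and $[e,f]$ has eigenvalues in $t+\Z$. Over the $\mathfrak{sl}_2$ generated by $e$ and $f$ they are direct sums of simple Verma modules. By \eqref{eq:sl2}, taking the $e$-nilpotent vectors of $f^tN_f$ is an equivalence onto the corresponding category for $-t$; its inverse is the same construction with $-t$. This is Enright's functor. It commutes with restriction from $\frakg$ to $\frakh$ and reflects the parameters of singular vectors. Hence it sends $M$, $\Delta(\sigma)$, $L(\sigma)$ to $M^s$, $\Delta(s\sigma)$, $L(s\sigma)$.

(2) The vector $f^t\one$ generates $M^s\subset M$, and $M^s_f=M_f$. Over $\mathfrak{sl}_2$, the module $M$ is the tensor product of a sum of finite-dimensional modules with the Verma module of highest weight $t-1$. By \eqref{eq:sl2}, $e$ is therefore injective on $M_f/M$, so $\Sing_\sigma M=\Sing_\sigma M_f$. Multiplication by a power of $f$ identifies this space with $\Sing_{\sigma'}M_f$. Finally, $f$ is locally nilpotent on $M_f/M^s$, so a vector in this quotient killed by $e$ has non-negative $\mathfrak{sl}_2$-weight. As $\sigma'_m-\sigma'_{m+1}-1<0$, we get $\Sing_{\sigma'}M_f=\Sing_{\sigma'}M^s$.
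\end{proof}

Lemmas~\ref{lem:duality} and \ref{lem:move} prove the first two assertions of Theorem~\ref{thm:A}. In the rest of the article the parameters are ordered.

\subsection{Flag varieties and Chow groups}
Partition $\{1,\dots,n\}$ into \emph{classes} according to the value of $\mu_m$ modulo $\Z$. Let $\Lambda$ be the orbit of $\mu$ under the permutations preserving each class. Let $\sigma_0\in\Lambda$ be the antidominant element, whose entries increase weakly along each class. We fix a total order $\leq$ on $\Lambda$ refining the dominance order.

Let $\check G\subset\GL_n(\C)$ be the product of the general linear groups of the classes, $\check B$ its upper triangular subgroup and $T$ the diagonal torus. Let $\Fl$ be the variety of families $U=(U_t)_{t\in\C}$ of subspaces such that
\[
U_t\subset U_{t+1}\subset\Span\{e_m\mid\mu_m\in t+\Z\},\qquad\dim U_t=\#\{m\mid\mu_m\preceq t\}.
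\]
It is a partial flag variety of $\check G$. Its $T$-fixed points are the flags $U^\sigma$, $\sigma\in\Lambda$, given by $U^\sigma_t=\Span\{e_m\mid\sigma_m\preceq t\}$. The closure of the cell $\check BU^\sigma$ contains $U^\tau$ only if $\tau\leq\sigma$.

Let $\eps_m$ be the weight of $T$ on $e_m$. Let $R$ be the localization of $\C[\eps_1,\dots,\eps_n]$ at the origin, $\frakm$ its maximal ideal and $\KK$ its fraction field. For a $T$-variety $X$ we write $\CH^T(X)$ for the equivariant Chow group with complex coefficients, and $\CH^T_R(X)$ for its extension of scalars to $R$. We use the following facts from \cite{EG98,Bri97}.
\begin{enumerate}
\item[(C1)] For $X'\subset X$ closed, $\CH^T(X')\to\CH^T(X)\to\CH^T(X\setminus X')\to0$ is exact. Proper surjective maps induce surjections, and affine bundles induce isomorphisms.
\item[(C2)] $\CH^T_R(X)/\frakm\CH^T_R(X)=\CH(X)$.
\item[(C3)] If $X$ has finitely many fixed points, their classes form a basis of $\CH^T_R(X)\otimes\KK$. If $X$ is paved by $T$-stable affine spaces with one fixed point each, the closures of these form a basis of $\CH^T(X)$.
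\end{enumerate}
Restriction to the fixed points embeds the ring $\calA=\CH^T_R(\Fl)$ in $R^\Lambda$. This embedding becomes an isomorphism after inverting the roots $\eps_l-\eps_m$. An element of an $\calA$-module thus has, over $\KK$, one \emph{component} for each $\sigma\in\Lambda$, and a \emph{support} in $\Lambda$.

\subsection{The deformed category \texorpdfstring{$\calO$}{O}}
Let $\Delta_R(\sigma)$ be the Verma module of $\frakh\otimes R$ with highest weight $\sigma+\eps-\rho_H$. Weights of modules over $R$ are always shifted by $\eps$ in this way. Let $\calM$ be the category of weight modules with a finite filtration by the $\Delta_R(\sigma)$, $\sigma\in\Lambda$. Each $N\in\calM$ has a functorial filtration $N_{\geq\sigma}$ with
\[
N_{\geq\sigma}/N_{>\sigma}=\Delta_R(\sigma)\otimes_RN[\sigma],\qquad N[\sigma]=(N/\nbar_HN)_\sigma.
\]
Let $P$ be the deformed projective cover of $L(\sigma_0)$, and put $\VV=\Hom(P,\,\cdot\,)$. We need three results of Soergel, valid also for singular and non-integral blocks; see \cite[Section 4]{Soe08} and \cite{Soe90,Fie06}.
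\begin{enumerate}
\item[(S1)] $\End(P)=\calA$. The functor $\VV$ is exact and commutes with base change. The module $\VV\Delta_R(\sigma)$ is $R$, with $\calA$ acting through restriction to $U^\sigma$.
\item[(S2)] For each Bott--Samelson variety $\BS\to\Fl$ there is a deformed tilting module $K\in\calM$ with $\VV K\simeq\CH^T_R(\BS)$ as $\calA$-modules. It has a filtration by dual Verma modules.
\item[(S3)] For such a $K$ and any $N\in\calM$, the map $\Hom(N,K)\to\Hom_\calA(\VV N,\VV K)$ is bijective.
\end{enumerate}
In (S2), $K$ is obtained from a simple Verma module of a regular block by wall-crossing functors, followed by translation to the block of $\Lambda$. Both sides of the isomorphism are the same Bott--Samelson bimodule. In \cite{Soe08} the Lie algebra is semisimple. The centre of $\frakh$ only adds one variable to $R$ and does not affect the proofs.

By (S1), $\VV N$ is free over $R$ for $N\in\calM$. Its submodule $\VV N_{\geq\sigma}$ consists of the elements supported on $\{\tau\geq\sigma\}$, and $\VV N_{\geq\sigma}/\VV N_{>\sigma}\simeq N[\sigma]$.

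\section{The restriction of a Verma module}

In this section we compute the image under $\VV$ of the relevant summand of $M$. We first shift $c$ to a region where this summand is a quotient of $P$, and then keep track of the shift.

Let $M_R(c)$ be the Verma module of $\frakg\otimes R$ obtained by replacing $\gamma$ with $\gamma+\eps$; the parameter $c$ is not deformed. It has the basis \eqref{eq:basis} over $U(\nbar_H)\otimes R$. Only finitely many elements of $\calC$ dominate a given weight. Hence $M_R(c)$ is an increasing union of $\frakh$-submodules with finite Verma flags, as in \cite{Kob12}, and it splits according to central characters. Let $X(c)$ be the summand belonging to $\Lambda$, and put $S=\Lambda\cap\calC$. Then $X(c)\in\calM$, the module $X(c)[\sigma]$ is $Rz_\sigma$ for $\sigma\in S$ and zero otherwise, and
\begin{equation}\label{eq:block}
\Sing_\mu M=\Sing_\mu\big(X(c)/\frakm X(c)\big).
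\end{equation}

\subsection{A shift operator}

\begin{lemma}\label{lem:shift}
There is an $\frakh\otimes R$-linear map $\iota:M_R(c)\to M_R(c+1)$ such that, for $\sigma\in\calC$,
\[
\iota(z_\sigma)\equiv\prod_{j\in J}(c-\sigma_j-\eps_j)\,z_\sigma\mod\nbar_HM_R(c+1).
\]
\end{lemma}
\begin{proof}
Put $w_s=\one\otimes e_s\in M_R(c)\otimes\C^{n+1}$. The initial segments of $w_1,\dots,w_k,w_0,w_{k+1},\dots,w_n$ generate a Verma flag of this tensor product. Let $Q$ be its quotient by the submodule generated by $w_1,\dots,w_k$. Then $w_0$ generates a copy of $M_R(c+1)$ in $Q$, and the quotient by this copy is free over $U(\nbar_H)\otimes R$. We may therefore check the congruence modulo $\nbar_HQ$.

The operator $\Omega=\frac{n+1}2+\sum_{r,s}E_{rs}\otimes E_{sr}$ commutes with $\frakg$. With $\kappa_j=b_j+\eps_j$ we have in $Q$
\[
\Omega w_0=cw_0,\qquad\Omega w_j=\kappa_jw_j+q_jw_0+\sum_{k<r<j}E_{jr}w_r\qquad(j\in J).
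\]
Hence $\iota(z)=\prod_{j\in J}(\Omega-\kappa_j)(z\otimes e_0)$ lies in $M_R(c+1)$. The map $\iota$ is $\frakh$-linear because $\frakh$ kills $e_0$.

Write $z_\sigma=F\one$ as in \eqref{eq:basis}, and put $\beta_j=\sigma_j-b_j$. Let $F_j$ be $F$ with one factor $q_j$ removed, with $F_j=0$ if $\beta_j=0$. Put
\[
y_j=Fw_0-\sum_{k<r\leq j}\beta_rF_rw_r\qquad(k\leq j\leq n),
\]
so that $y_k=Fw_0$ and $y_n=z_\sigma\otimes e_0$. If $\beta_j>0$ and $k<r<j$, then $[E_{jr},F_j]=\beta_rF_r$ and $E_{jr}\in\nbar_H$. This gives $(\Omega-\kappa_j)F_jw_j\equiv y_{j-1}$. Thus, whether or not $\beta_j$ vanishes,
\[
(\Omega-\kappa_j)y_j\equiv(\Omega-\kappa_j-\beta_j)y_{j-1}\mod\nbar_HQ.
\]
Applying this for $j=n,\dots,k+1$ we obtain $\iota(z_\sigma)\equiv\prod_j(c-\kappa_j-\beta_j)Fw_0$, as claimed.
\end{proof}

\subsection{Large values of \texorpdfstring{$c$}{c}}

\begin{lemma}\label{lem:top}
For every sufficiently large $\ell\in\N$, the module $X(c+\ell)$ is a quotient of $P$.
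\end{lemma}
\begin{proof}
Let $M$ now be the undeformed module with $c$ replaced by $c+\ell$. A non-zero map $M\to L(\sigma)$ is non-zero on $M_\sigma$ and kills $(\nbar_HM)_\sigma$. So for $\sigma\in\Lambda$ the space $\Hom_\frakh(M,L(\sigma))$ has dimension at most one, and it is zero if $\sigma\notin S$. By projectivity and Nakayama's lemma, it suffices to show that it is also zero for $\sigma\in S\setminus\{\sigma_0\}$.

For such a $\sigma$ there are consecutive members $l<m$ of a class with $\sigma_m\prec\sigma_l$. Using Lemma~\ref{lem:move}(1) to move the other classes out of the way, we may assume that $m=l+1$; this keeps the parameters ordered. Put $r=\sigma_l-\sigma_{l+1}$ and $e=E_{l,l+1}$, and let $\sigma'$ be $\sigma$ with these two entries exchanged. Then $\sigma'\in\calC$. This is automatic if $l=k$, and follows from $\gamma_l\preceq\gamma_{l+1}$ otherwise. Write
\[
e^rz_{\sigma'}\equiv\theta z_\sigma\mod\nbar_HM.
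\]
Since $L(\sigma)_{\sigma'}=0$, a map $M\to L(\sigma)$ kills $z_{\sigma'}$ and hence $\theta z_\sigma$. It remains to show that $\theta\neq0$.

If $l<k$, then $e$ acts on the monomials \eqref{eq:basis} as $-p_{l+1}\partial/\partial p_l$. If $l>k$, it acts as $q_l\,\partial/\partial q_{l+1}$. In both cases the differentiated variable has exponent at least $r$ in $z_{\sigma'}$, so $\theta\neq0$.

If $l=k$, identify $M$ with $U(\nbar_G)$. Then $e$ acts as $e'+\ell e''$, with $e'$ and $e''$ independent of $\ell$. The element $[e,q_{k+1}]=E_{k0}$ commutes with the $q_j$ and kills $\one$. Moreover $[e,p_k]=-E_{0,k+1}$ commutes with the $p_i$, and $[E_{0,k+1},q_j]=\delta_{j,k+1}E_{00}-E_{j,k+1}$. Only $E_{00}$ contributes a term in $\ell$, so $e''$ acts on the monomials \eqref{eq:basis} as $-\partial^2/\partial p_k\partial q_{k+1}$. Both variables have exponent at least $r$ in $z_{\sigma'}$. Hence $\theta$ is a polynomial in $\ell$ of degree exactly $r$, and it is non-zero for large $\ell$.
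\end{proof}

\subsection{The Soergel module}
Let $\calA_S$ be the image of $\calA$ in $R^S$, and put
\[
d_\sigma=\prod_{j\in J,\ c\preceq\sigma_j}\eps_j\qquad(\sigma\in S).
\]

\begin{proposition}\label{prop:lattice}
There is an embedding of $\calA$-modules $\VV X(c)\subset\calA_S$ with the following property. Let $\frakp$ be a prime of height one in $R$. If $\frakp=(\eps_j)$ for some $j\in J$, then $(\VV X(c))_\frakp=\bigoplus_{\sigma\in S}d_\sigma R_\frakp$. Otherwise $(\VV X(c))_\frakp=(\calA_S)_\frakp$.
\end{proposition}
\begin{proof}
Let $\ell$ be large. By Lemma~\ref{lem:top}, $\VV X(c+\ell)$ is a cyclic $\calA$-module. It is free over $R$, with a non-zero component exactly for $\sigma\in S$. So it is isomorphic to $\calA_S$.

Composing $\ell$ of the maps in Lemma~\ref{lem:shift} gives a map $X(c)\to X(c+\ell)$ which multiplies $z_\sigma\in X(c)[\sigma]$ by
\[
\prod_{r=0}^{\ell-1}\prod_{j\in J}(c+r-\sigma_j-\eps_j)\in d_\sigma R^\times.
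\]
The induced map $\VV X(c)\to\calA_S$ is triangular with these diagonal entries. It is therefore injective, and bijective at every prime containing no $\eps_j$. At $\frakp=(\eps_j)$ all roots are invertible, so both modules are the direct sums of their components and the map is diagonal.
\end{proof}

\section{Singular vectors and Chow groups}

We now prove Theorem~\ref{thm:A}. We write $X=X(c)$, and a star denotes the $R$-dual.

\subsection{A geometric model}
Put $J_c=\{j\in J\mid\mu_j\in c+\Z\}$, and define
\begin{align*}
Y&=\{U\in\Fl\mid e_i\in U_{a_i}\ (i\in I),\ \ e_j^*(U_{b_j-1})=0\ (j\in J)\},\\
E&=\{(U,\varphi)\mid U\in Y,\ \ \varphi\in\Span\{e_j^*\mid j\in J_c\},\ \ \varphi(U_{c-1})=0\}.
\end{align*}
Since the parameters are ordered, $Y$ and $E$ are $\check B$-stable. We have $U^\sigma\in Y$ exactly when $\sigma\in S$, so $Y$ is the union of the corresponding cells. The part $E_\sigma$ of $E$ over the cell $\check BU^\sigma$ is a vector bundle. Its fibre at $U^\sigma$ is spanned by the $e_j^*$ with $j\in J$ and $c\preceq\sigma_j$, and has Euler class $\pm d_\sigma$. By (C3), the classes $[\overline{E_\sigma}]$ with $\sigma\in S$ form a basis of $\CH^T_R(E)$.

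\begin{proposition}\label{prop:model}
There is an isomorphism of $\calA$-modules $(\VV X)^*\simeq\CH^T_R(E)$.
\end{proposition}
\begin{proof}
The module $\CH^T_R(Y)$ is the span of the Schubert classes indexed by $S$. This is the set of classes in $\CH^T_R(\Fl)$ supported on $S$, so Poincar\'e duality identifies it with $\calA_S^*$.

Push-forward along the zero section $Y\to E$ is triangular in the bases of cell closures, with diagonal entries $\pm d_\sigma$. Thus $\CH^T_R(E)$ contains $\calA_S^*$, and the two agree at every prime containing no $\eps_j$. At $\frakp=(\eps_j)$ both split into components, and $\CH^T_R(E)_\frakp=\bigoplus_\sigma d_\sigma^{-1}R_\frakp$. By Proposition~\ref{prop:lattice}, the free modules $(\VV X)^*$ and $\CH^T_R(E)$ have the same localization in $\KK^S$ at every prime of height one. Hence they are equal.
\end{proof}

\begin{lemma}\label{lem:BS}
For each $\sigma\in S$ there are a Bott--Samelson variety $\BS_\sigma\to\Fl$, an equivariant vector bundle $\widetilde E_\sigma$ on it, and a proper birational equivariant map $\widetilde E_\sigma\to\overline{E_\sigma}$ over $\Fl$.
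\end{lemma}
\begin{proof}
The set $J_c$ is a final segment of its class. Move the entries $\sigma_j\succeq c$ with $j\in J_c$ to the end of $J_c$, by successively exchanging such an entry with a right neighbour $\prec c$. Each step removes one inversion. This gives $\sigma=s_1\cdots s_l\sigma'$ with simple reflections $s_1,\dots,s_l$, and it extends to an expression $\sigma=s_1\cdots s_r\sigma_0$ of minimal length.

Let $\BS_\sigma$ be the corresponding Bott--Samelson variety. It consists of the classes $[g_1,\dots,g_r]$, with $g_m$ in the minimal parabolic subgroup of $s_m$. Its map $[g_1,\dots,g_r]\mapsto g_1\cdots g_rU^{\sigma_0}$ to $\Fl$ is an isomorphism over the cell of $\sigma$. The space
\[
\Phi=\Span\{e_j^*\mid j\in J_c,\ c\preceq\sigma'_j\}
\]
is $\check B$-stable. So the spaces $g_1\cdots g_l\Phi$ form a $\check B$-equivariant subbundle $\widetilde E_\sigma$ of $\BS_\sigma\times(\C^n)^*$. It agrees with $E_\sigma$ at $U^\sigma$, and hence over the whole cell. The projection $\widetilde E_\sigma\to\Fl\times(\C^n)^*$ is proper, so its image is $\overline{E_\sigma}$.
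\end{proof}

Let $\widetilde E$ be the disjoint union of the $\widetilde E_\sigma$, and let $\psi:\CH^T_R(\widetilde E)\to\CH^T_R(E)$ be the push-forward. By (C1), (S2) and Poincar\'e duality on the $\BS_\sigma$, we have $\CH^T_R(\widetilde E)=(\VV K)^*$ for a deformed tilting module $K$. By (S3) and Proposition~\ref{prop:model}, $\psi$ is the transpose of the image under $\VV$ of a homomorphism $X\to K$.

\begin{lemma}\label{lem:embed}
The map $X\to K$ is injective, and $K/X\in\calM$.
\end{lemma}
\begin{proof}
For $N\in\calM$, the module $N[\sigma]^*$ is the quotient of the elements of $(\VV N)^*$ supported on $\{\tau\leq\sigma\}$ by those supported on $\{\tau<\sigma\}$. For $N=X$ and $\sigma\in S$ this quotient is generated by $[\overline{E_\sigma}]=\psi[\widetilde E_\sigma]$. The class $[\widetilde E_\sigma]$ is itself supported on $\{\tau\leq\sigma\}$, so $K[\sigma]^*\to X[\sigma]^*$ is onto. Thus $X[\sigma]\to K[\sigma]$ is split injective for every $\sigma$. The lemma follows by induction along the filtrations.
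\end{proof}

\subsection{Restriction to a chart}
For $N\in\calM$ let $\calN(N)$ be the cokernel of the transpose of
\[
(E_{12},\dots,E_{n-1,n}):N_\mu\longrightarrow\bigoplus_{l}N_{\mu+e_l-e_{l+1}}.
\]
For every $R$-module $R'$ we then have
\begin{equation}\label{eq:represent}
\Hom_R(\calN(N),R')=\Sing_\mu(N\otimes_RR').
\end{equation}
The functor $\calN$ is contravariant, and it turns short exact sequences in $\calM$ into right exact sequences.

Let $\check N\subset\check G$ be the unipotent group whose free entries are the $g_{lm}$ with $\mu_m\prec\mu_l$. Then $O=\check NU^\mu\simeq\check N$ is an open neighbourhood of $U^\mu$ in $\Fl$. It is the attracting cell of $U^\mu$ for a suitable generic cocharacter of $T$.

\begin{proposition}\label{prop:chart}
There is an isomorphism of $R$-modules $\calN(X)\simeq\CH^T_R(E|_O)$.
\end{proposition}
\begin{proof}
A singular vector in $N\otimes R'$ is a map $\Delta_R(\mu)\to N\otimes R'$. Composing it with a generator of $\VV\Delta_R(\mu)$ gives an element of $\VV N\otimes R'$. By \eqref{eq:represent}, this defines a map
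\[
\varrho_N:(\VV N)^*\to\calN(N),
\]
natural in $N\in\calM$. Over $\KK$ it is the projection onto the $\mu$-component.

The map $\varrho_N$ is surjective. Indeed, $N/\frakm N$ is free over the domain $U(\nbar_H)$, so every non-zero map $\Delta(\mu)\to N/\frakm N$ is injective. Its composite with a non-zero map $P\to\Delta(\mu)$ is therefore non-zero. This says that $\varrho_N$ is surjective modulo $\frakm$, and Nakayama's lemma applies.

The module $K$ has a filtration by dual Verma modules, and Verma modules have no extensions by these. So $\Sing_\mu(K\otimes R')$ has the same dimension for $R'=\C$ and $R'=\KK$, and $\calN(K)$ is free. Consequently $\ker\varrho_K$ is the set $\calK$ of elements whose $\mu$-component vanishes.

By Lemma~\ref{lem:embed} we have a commutative diagram with exact rows and surjective vertical maps
\[
\begin{array}{ccccccc}
(\VV(K/X))^*&\longrightarrow&(\VV K)^*&\overset{\psi}\longrightarrow&(\VV X)^*&\longrightarrow&0\\
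\downarrow&&\downarrow&&\downarrow\\
\calN(K/X)&\longrightarrow&\calN(K)&\longrightarrow&\calN(X)&\longrightarrow&0.
\end{array}
\]
It follows that $\calN(X)=\CH^T_R(E)/\psi(\calK)$.

We now identify $\calK$ geometrically. The preimage of $O$ in $\BS_\sigma$ is a union of Bia\l ynicki-Birula cells. By (C3), $\CH^T_R(\widetilde E|_O)$ is therefore free, and over $\KK$ it is the $\mu$-component of $\CH^T_R(\widetilde E)$. So $\calK$ is the kernel of restriction to $\widetilde E|_O$. By (C1), this is the image of $\CH^T_R(\widetilde E|_{\Fl\setminus O})$. Since $\widetilde E\to E$ is proper and surjective, $\psi(\calK)$ is the image of $\CH^T_R(E|_{\Fl\setminus O})$. One more application of (C1) ends the proof.
\end{proof}

\begin{lemma}\label{lem:Z}
The variety $E|_O$ is $T$-equivariantly isomorphic to the product of $Z$ and a representation of $T$. The coordinates $u_{mi}$ and $v_{jm}$ have weights $\eps_m-\eps_i$ and $\eps_j-\eps_m$, where $\eps_0=0$.
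\end{lemma}
\begin{proof}
If $\alpha\notin\N^n$, then $U^\mu\notin Y$. Since $Y$ is closed and $T$-stable, it does not meet $O$, and both varieties are empty.

Let $\alpha\in\N^n$. To a pair $(gU^\mu,\varphi)$ with $g\in\check N$ we attach the columns and rows
\begin{equation}\label{eq:uv}
u_i=g^{-1}e_i\quad(i\in I),\qquad v_j=e_j^*g\quad(j\in J),\qquad v_0=\varphi g.
\end{equation}
The conditions defining $E$ say precisely that the entries of $u$ and $v$ are as in \eqref{eq:free} and that $v_0u=0$. The equations $v_ju=0$ for $j\in J$ hold automatically.

Conversely, let $(u,v)\in Z$, and choose the entries $g_{ij}$ with $i\in I$, $j\in J$ and $\mu_j\prec\mu_i$ arbitrarily. The rows of $g$ indexed by $J$ are the $v_j$. In block notation, the equation $gu_i=e_i$ forces
\[
g_{II}=(1-g_{IJ}u_J)u_I^{-1}.
\]
The resulting matrix $g$ lies in $\check N$, and $\varphi=v_0g^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
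Proposition~\ref{prop:chart}, Lemma~\ref{lem:Z} and (C1) give
\begin{equation}\label{eq:main}
\calN(X)\simeq\CH^T_R(Z).
\end{equation}
By \eqref{eq:block}, \eqref{eq:represent} and (C2), we get $\Sing_\mu M\simeq\CH(Z)^*$, and Lemma~\ref{lem:duality} applies. If $\alpha\in\N^n$, then $Z$ contains the origin of the coordinates \eqref{eq:free}, so $\CH(Z)\neq0$.
\end{proof}

\section{Multiplicities}

\subsection{The largest multiplicity}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A} we may assume that the parameters are admissible and ordered, with $\alpha\in\N^n$. Let $\check P\subset\check G$ be the stabilizer of $U^\mu$, and put
\[
\widehat E=\{(g,\varphi)\in\check G\times(\C^n)^*\mid(gU^\mu,\varphi)\in E\}.
\]
It contains $E|_O\times\check P$ as an open subset, so $\CH(Z)$ is a quotient of $\CH(\widehat E)$.

Define $u$ and $v$ by \eqref{eq:uv}, and let $\Gamma$ be the span of the $u_i$. A point of $\widehat E$ is equivalent to the following data, all compatible with the decomposition of $\C^n$ into classes:
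\begin{itemize}
\item the $k$-dimensional subspace $\Gamma$;
\item vectors $u_i\in\Gamma\cap U^\mu_{a_i}$ forming a basis of $\Gamma$;
\item covectors $v_j\in(\Gamma+U^\mu_{b_j-1})^\perp$ forming a basis of $\Gamma^\perp$, and a covector $v_0\in(\Gamma+U^\mu_{c-1})^\perp$;
\item a left inverse of $u$, which gives the rows of $g$ indexed by $I$.
\end{itemize}
The subspace $\Gamma$ lies in a product of Grassmannians. A Borel subgroup of $\check P$ has at most $\binom nk$ orbits on this product, and they are affine spaces. Stratify $\widehat E$ by the orbit of $\Gamma$. On each orbit the spaces listed above have constant dimension. So each stratum is an affine bundle over an open subset of a vector bundle over an affine space. It is therefore empty or irreducible, and its Chow group is spanned by the fundamental class. This proves the upper bound.

Now take the parameters in the second assertion. They are admissible, since $\alpha_m\equiv n+1$ modulo $2$ for all $m$. The moves \eqref{eq:move} do not change $\mu=-\rho_H$. After ordering, and adding $\frac{n+1}2$ to all coordinates, we have
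\[
\mu_m=m,\qquad a_i=n-k+i,\qquad b_j=j-k,\qquad c=n-k+1.
\]
There is a single class, and $\mu=\sigma_0$. The orbits of $\Gamma$ are indexed by the sets $\{t_1<\dots<t_k\}\subset\{1,\dots,n\}$. Such an orbit has dimension $\sum_i(t_i-i)$, and on it $d(t)=\dim(\Gamma\cap U_t^\mu)$ equals $\#\{i\mid t_i\leq t\}$. We have
\[
d(n-k+i)\geq i,\qquad\dim(\Gamma+U^\mu_t)^\perp=n-k-t+d(t)\geq n-k-t.
\]
So the bases $u_1,\dots,u_k$ and $v_n,\dots,v_{k+1}$ can be chosen one vector at a time, and all $\binom nk$ strata are non-empty. Up to a constant independent of the stratum, the dimension of a stratum is
\[
\sum_{i=1}^kt_i+\sum_{t=n-k+1}^nd(t)+\sum_{t=0}^{n-k}d(t)=\sum_{i=1}^kt_i+\sum_{i=1}^k(n+1-t_i)=k(n+1).
\]
The three sums on the left come from $\Gamma$, $u$ and $v$. Thus all strata have the same dimension, and $\widehat E$ has $\binom nk$ irreducible components. So does $E$, because $\check P$ is connected.

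Each component of $E$ is stable under $\check B$ and under scaling of $\varphi$. It therefore contains $(U^{\sigma_0},0)$ and meets $E|_O$. By Lemma~\ref{lem:Z}, $Z$ has $\binom nk$ components, and their classes are linearly independent in $\CH(Z)$. Finally, operators belonging to different $k$ have kernels with disjoint supports, which gives the bound $2^n$.
\end{proof}

\subsection{Multiplicity one}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Through Lemma~\ref{lem:duality} we regard $D_\alpha(\lambda)$ as a vector in $U(\nbar_G)$ with coprime polynomial coefficients. The equations for a singular vector involve only the differences of the $\lambda_i$, and generically their solution is unique up to a scalar. So $D_\alpha$ depends only on these differences, and its coefficients remain coprime when $c$ is fixed. It therefore generates the rank one module $\Sing_\mu X=\Hom_R(\calN(X),R)$. By \eqref{eq:main}, it defines a map
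\begin{equation}\label{eq:Dmap}
\CH^T_R(Z)\to R
\end{equation}
whose kernel is the torsion submodule. This map is onto if and only if $D_\alpha(\lambda)\neq0$.

We also note that some cocharacter of $T$ has positive weight on all the coordinates \eqref{eq:free}. It contracts $Z$ to the origin $0$.

$(2)\Rightarrow(1)$. A smooth affine variety contracted to a point is an affine space, so $\CH(Z)=\C$.

$(1)\Rightarrow(3)$. By Nakayama's lemma $\CH^T_R(Z)$ is cyclic. As it has rank one it is free, and the generator \eqref{eq:Dmap} of its dual is onto.

$(3)\Rightarrow(2)$. The graded module $\CH^T(Z)$ modulo torsion is generated by one homogeneous class $\omega$, of some dimension $\delta\leq\dim Z$. Thus $[0]=f\omega$ modulo torsion, for a non-zero polynomial $f$ of degree $\delta$.

The linear part of the equation $(vu)_{ji}=0$ is $u_{ji}+v_{ji}$ for $j\in J$, and $v_{0i}$ for $j=0$; here variables not listed in \eqref{eq:free} are read as zero. So the Zariski tangent space of the scheme at $0$ is the direct sum of the following lines:
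\begin{itemize}
\item the axes of the variables $u_{mi}$ with $m\in I$;
\item the axes of the variables $v_{jm}$ with $m\in J$;
\item one line $u_{ji}=-v_{ji}$ for each pair $(j,i)\in J\times I$ such that both variables occur.
\end{itemize}
Substitution shows that each of these lines lies in $Z$, and their weights are pairwise non-proportional. For such a line $C$ of weight $\chi$ we have $[0]=\pm\chi[C]$. Since $[C]$ is a multiple of $\omega$ modulo torsion, $\chi$ divides $f$. Hence the tangent space has dimension at most $\delta\leq\dim Z$. So the scheme is smooth at $0$, and by the contraction it is smooth everywhere.
\end{proof}

\begin{remark}\label{rem:open}
Let $\mathfrak{a}\subset R$ be the image of \eqref{eq:Dmap}, which is the ideal generated by the coefficients of $D_\alpha$. Applying the linear forms on $\mathfrak{a}/\frakm\mathfrak{a}$ to these coefficients produces a subspace of $\DSBO_k(\pi_{\xi,\lambda},\tau_{\eta,\nu})$ of dimension $\dim\mathfrak{a}/\frakm\mathfrak{a}$. It is the whole space if $\CH^T(Z)$ is torsion-free. In that case every operator is a combination of Taylor coefficients of $D_\alpha$ at $\lambda$. We do not know whether $\CH^T(Z)$ is always torsion-free.
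\end{remark}

\subsection{The cases \texorpdfstring{$n=2$}{n=2} and \texorpdfstring{$n=3$}{n=3}}

\begin{example}
Let $n=2$ and $k=1$. All parameters are ordered, and for $\alpha\in\N^2$ the equations are
\[
u_{21}+v_{21}=0,\qquad v_{01}+v_{02}u_{21}=0.
\]
They define a singular scheme exactly when $u_{21}$, $v_{21}$ and $v_{02}$ occur and $v_{01}$ does not, that is, when
\[
b_2\preceq\mu_1\prec c\preceq\mu_2\preceq a_1.
\]
Then $Z=\{v_{02}u_{21}=0\}$ is a union of two lines, and the dimension is two. These are the parameters of multiplicity two found in \cite[Section 5]{DL25}.
\end{example}

\begin{example}
Let $n=3$, $k=1$, $\mu=(1,2,3)$ and $a_1=3$. For $(b_2,b_3,c)=(1,2,3)$, eliminating $v_{21}$ and $u_{31}$ gives $Z=\{u_{21}v_{32}v_{03}=0\}$. This is a union of three planes, and the dimension is three, as in Theorem~\ref{thm:B}.

For $(b_2,b_3,c)=(1,1,2)$, the variety $Z$ is the product of a line and the quadric cone
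\[
v_{02}u_{21}+v_{03}u_{31}=0.
\]
Its Chow group is spanned by the fundamental class and by the class of a plane in the cone times the line, and the dimension is two. Here $Z$ is irreducible, so the multiplicity cannot be found by counting components alone.
\end{example}

\end{document}
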